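\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sys}{\operatorname{sys}}
\newcommand{\syse}{\operatorname{sys}_e}
\newcommand{\sysg}{\operatorname{sys}_e^*}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Nb}{\mathcal N}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\sss}{\smallsetminus}

\title{Filling knots, essential systole, and volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed $3$--manifold, orientable or not, with $\pi_1(M)\neq 1$. We prove that every free homotopy class of loops in $M$ contains hyperbolic knots whose essential geodesic systole exceeds any given $R$, and we determine the least volume of such a knot up to a bounded factor. It is $e^{R/2}$ for a nontrivial class. For the trivial class it is $R$ if $\pi_1(M)$ is free and $R^3$ otherwise. The null-homotopic examples have large essential systole in the original sense of Leininger and Wu. We also prove that every hyperbolic knot in $M$ with sufficiently large essential geodesic systole is filling, so that every homotopy class contains a filling knot.
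\end{abstract}

\maketitle

\section{Introduction}

A hyperbolic link complement in a fixed closed, orientable $3$--manifold $M$ always contains a closed geodesic of bounded length. This was shown by Adams and Reid \cite{AR} when $M$ is not hyperbolic, and by Lakeland and Leininger \cite{LL} when it is. The geodesics they find are trivial in $\pi_1(M)$, which led Leininger and Wu \cite{LW1,LW2} to two invariants that ignore such curves.

\begin{defn}
Let $L$ be a hyperbolic link in a closed $3$--manifold $M$. A loop in $M\sss L$ is \emph{essential} if it is not null-homotopic in $M$. The \emph{essential systole} $\syse(L)$ is the infimum of the hyperbolic lengths of essential loops. The \emph{essential geodesic systole} $\sysg(L)$ is the infimum of the lengths of essential closed geodesics.
\end{defn}

If all components of $L$ are null-homotopic, then $\syse(L)=\sysg(L)$. Otherwise some cusp contains essential loops, and $\syse(L)=0$.

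\begin{theorem}[Leininger--Wu]\label{thm:LW}
Let $M$ be closed and orientable with $\pi_1(M)\ne1$, and let $R>0$. Then $M$ contains
\begin{enumerate}
\item a hyperbolic link $L$ with $\syse(L)>R$ \cite{LW1}, and
\item a hyperbolic knot $K$ with $\sysg(K)>R$ \cite{LW2}.
\end{enumerate}
\end{theorem}

Biringer asked whether knots can replace the links of (1); see \cite[Question 4.1]{LW1} and \cite{LW2}. Part (2) answers this for $\sysg$. It does not control the homotopy class of $K$, and so gives no lower bound for $\syse(K)$. Our main theorem prescribes the homotopy class, removes the orientability hypothesis, and finds how much volume is needed.

\begin{theorem}\label{thm:main}
Let $M$ be a closed $3$--manifold, orientable or not, with $\pi_1(M)\neq1$, and let $\alpha$ be a free homotopy class of loops in $M$. For every $R\geq1$ there is a hyperbolic knot $K$ in the class $\alpha$ with $\sysg(K)>R$. If $V_\alpha(R)$ is the infimum of $\vol(M\sss K)$ over all such knots, then
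\[
V_\alpha(R)\asymp
\begin{cases}
e^{R/2}&\text{if $\alpha$ is nontrivial,}\\
R^3&\text{if $\alpha$ is trivial and $\pi_1(M)$ is not free,}\\
R&\text{if $\alpha$ is trivial and $\pi_1(M)$ is free.}
\end{cases}
\]
In particular, $M$ contains hyperbolic knots with $\syse(K)$ arbitrarily large.
\end{theorem}

Here $\asymp$ means that the ratio of the two sides lies between positive constants depending only on $M$ and $\alpha$. The last two lower bounds hold for all links with $\syse(L)>R$, so insisting on a single component costs only a bounded factor in volume. For null-homotopic knots we can control all lengths at once.

\begin{theorem}\label{thm:lip}
For every closed Riemannian $3$--manifold $M$ there is a constant $C$ with the following property. For each $\epsilon\in(0,1]$ there is a null-homotopic hyperbolic knot $K\subset M$ such that $\vol(M\sss K)\le C\epsilon^{-3}$ and the inclusion $M\sss K\to M$ is homotopic to an $\epsilon$--Lipschitz map from the hyperbolic metric to the given one.
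\end{theorem}

Essential systole was introduced to study the filling links of Freedman and Krushkal \cite{FK}. Following \cite{LW1}, call $L\subset M$ \emph{full rank--$m$ filling} if, for $k\le m$, any $k$ elements of $\pi_1(M\sss L)$ whose images generate a subgroup of rank $k$ in $\pi_1(M)$ form a basis of a free subgroup. When $m=\rank\pi_1(M)$, such a link is \emph{filling}: every graph of rank $m$ in $M\sss L$ whose fundamental group surjects onto $\pi_1(M)$ is $\pi_1$--injective in $M\sss L$.

For closed orientable $M$, filling links were found in rank two by Leininger and Reid \cite[Appendix]{FK}, in rank three by Stagner \cite{Sta}, and in all ranks in \cite{LW1}, where it is shown that large $\syse$ implies filling. Filling knots were constructed in \cite{LW2}, by a separate argument that uses the special geometry of those examples. We show that large $\sysg$ is enough by itself.

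\begin{theorem}\label{thm:fill}
For every closed $3$--manifold $M$ and every $m\ge1$ there is $R_0$ such that every hyperbolic knot $K\subset M$ with $\sysg(K)>R_0$ is full rank--$m$ filling.
\end{theorem}

\begin{corollary}\label{cor:fill}
In a closed $3$--manifold, orientable or not, every free homotopy class of loops contains a hyperbolic filling knot.
\end{corollary}

The paper is organized as follows. Section~\ref{sec:prelim} collects the tools. In Section~\ref{sec:links} we build a link $K\cup U$ near the $1$--skeleton of a cubulation of $M$. As in \cite{LW2}, the knots come from twisting along the unlink $U$. Our links have two additional features. First, the complete hyperbolic metric itself is assembled from finitely many types of blocks, which gives linear length estimates. Second, $K$ may follow any cycle, even the boundary of one square: deleting $K$ makes the remaining components fall away one after another, as in a Brunnian chain. Section~\ref{sec:systole} contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:lip}. In Section~\ref{sec:filling} we prove Theorem~\ref{thm:fill}, by combining the orbifold filling idea of \cite{LW2} with a lower bound for cusp area.

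\section{Preliminaries}\label{sec:prelim}

The manifold $M$ is always closed and connected, and links and graphs are tame. A link is \emph{hyperbolic} if its complement has a complete hyperbolic metric of finite volume. An element of $\pi_1(M\sss L)$ is \emph{essential} if its image in $\pi_1(M)$ is nontrivial.

\subsection{Geodesic boundary}
A \emph{geodesic structure} on a $3$--manifold is a complete, finite volume hyperbolic metric with totally geodesic boundary. Gluing finitely many such manifolds along boundary components by isometries produces another one. Every homeomorphism between complete, finite area hyperbolic thrice-punctured spheres is isotopic to an isometry, so along these surfaces any gluing map may be used; see Adams \cite{Ada}.

A compact orientable $3$--manifold with nonempty boundary, other than a ball, is \emph{excellent} if it is irreducible, $\partial$--irreducible, atoroidal and anannular. We use the following special cases of theorems of Myers and Thurston.

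\begin{theorem}[{\cite[Theorem 1.1]{My2}}]\label{thm:myers}
Let $E$ be a compact, connected, orientable $3$--manifold with no spheres in its boundary. Any two distinct points of $\partial E$ are joined by a properly embedded arc whose exterior is excellent.
\end{theorem}

\begin{theorem}[\cite{Th2,Mor}]\label{thm:pared}
If $E$ is excellent, $\partial E$ is connected of genus at least two, and $P\subset\partial E$ is the union of the curves of a pants decomposition, then $E\sss P$ has a geodesic structure.
\end{theorem}

The second statement is hyperbolization for the pared manifold with parabolic locus $P$. The boundary of the convex core consists of thrice-punctured spheres, and so is totally geodesic.

\subsection{Dehn filling}
We use Thurston's theorem in the following form; see \cite[Chapters 5 and 6]{Th1} and \cite[Chapter E]{BP}.

\begin{theorem}\label{thm:dehn}
Let $N$ be a finite volume hyperbolic $3$--manifold, and let $N'\subset N$ be the compact manifold obtained by deleting cusp neighborhoods. Let $N_q\supset N'$ be obtained by filling a fixed set of torus cusps along slopes whose lengths tend to infinity with $q$. Given $\lambda>1$, for all large $q$ the manifold $N_q$ has a complete hyperbolic metric of volume at most $\vol(N)$ whose restriction to $N'$ is $\lambda$--biLipschitz to the metric of $N$.
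\end{theorem}

This is usually stated for orientable $N$. In the other case, apply it to the orientation cover, where each torus cusp has two lifts. The deck involution extends over the fillings. By Mostow--Prasad rigidity, the holonomy of the filled structure therefore extends uniquely from the index two subgroup to $\pi_1(N)$. These extensions converge to the holonomy of $N$, since they are determined by their action on the attracting fixed points of elements of the subgroup. By \cite[Theorem I.1.7.1]{CEG} they are the holonomies of hyperbolic metrics on $N'$ converging to the original one. These metrics extend over the solid tori and the remaining cusps as in the orientable case.

We also need a theorem of Futer, Kalfagianni and Purcell, combined with geometrization.

\begin{theorem}[{\cite[Theorem 1.1]{FKP}}]\label{thm:FKP}
Suppose an orientable finite volume hyperbolic $3$--manifold $N$ is filled along slopes of length at least $\ell>2\pi$, measured on disjoint embedded cusp neighborhoods. Then the result is hyperbolic, with volume at least $(1-(2\pi/\ell)^2)^{3/2}\vol(N)$.
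\end{theorem}

\subsection{Theorems of Gromov and Kapovich--Weidmann}
For a length metric $g$ on $M$, let $\sys(M,g)$ be the least length of a loop that is not null-homotopic. The next statement combines Gromov's systolic inequality \cite{Gro} with the fact that it applies to every closed $3$--manifold, orientable or not, with non-free fundamental group \cite[Corollary 7.3]{KR1}; see also \cite{KR2}.

\begin{theorem}\label{thm:gromov}
If $\pi_1(M)$ is not free, there is $C$ such that $\sys(M,g)^3\le C\vol(M,g)$ for every Riemannian metric $g$ on $M$.
\end{theorem}

\begin{theorem}[\cite{KW}]\label{thm:KW}
For each $k$ there is $c(k)$ with the following property. Let $\langle g_1,\dots,g_k\rangle$ act isometrically on a $\delta$--hyperbolic geodesic space, $\delta>0$. If $(g_1,\dots,g_k)$ is not a free basis of this group, then it is Nielsen equivalent to a tuple whose first entry moves some point less than $\delta c(k)$.
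\end{theorem}

\section{Constructions of links}\label{sec:links}

We first find cubulations of $M$ with few types of vertices. We then turn their $1$--skeleta into trivalent graphs whose complements have explicit geodesic structures. Finally we replace the vertices of these graphs by tangles.

\subsection{Cubulations}
A \emph{cubulation} $\Q$ of $M$ is a decomposition into embedded unit cubes whose faces are identified in pairs by isometries. Write $|\Q|$ for the number of cubes and $\sys(\Q)$ for the systole of the piecewise Euclidean metric. Let $\Q_k$ be obtained by dividing each cube into $k^3$ cubes and rescaling these to unit size. Thus $|\Q_k|=k^3|\Q|$ and $\sys(\Q_k)=k\sys(\Q)$.

The link of a vertex is a sphere divided into triangles. We name five such spheres by their numbers of vertices:
\begin{itemize}
\item $\Theta_3$ is the double of a triangle;
\item $\Theta_4$ is the double cover of $\Theta_3$ branched over two vertices, that is, the suspension of a bigon;
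\item $\Theta_6$ is the double cover of $\Theta_4$ branched over the suspension points, that is, the boundary of an octahedron;
\item $\Theta_{10}$ and $\Theta_{10}'$ are the double covers of $\Theta_6$ branched over two opposite vertices and two adjacent vertices, respectively.
\end{itemize}
Call $\Q$ \emph{admissible} if all its vertex links are on this list. Then each edge lies in $2$, $4$ or $8$ cubes. The new vertices of $\Q_k$ therefore have links $\Theta_4$, $\Theta_6$ or $\Theta_{10}$, and $\Q_k$ is again admissible. Using branched covers to obtain cubulations with few local models is an idea of Cooper and Thurston \cite{CT}, and subdividing to increase the systole is as in \cite{LW1}.

\begin{proposition}\label{prop:cub}
\begin{enumerate}
\item For every $M$ and $\alpha$, there is an admissible cubulation of $M$ whose $1$--skeleton contains an embedded cycle in the class $\alpha$.
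\item If $\pi_1(M)$ is free of rank $g\ge1$, then for every $k\geq1$ there is an admissible cubulation of $M$ with $18g(k+2)$ cubes and systole at least $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Away from its $1$--skeleton, a cubulation $\Q$ is locally the standard one of $\mathbb R^3$. By general position and approximation with lattice paths, any link is therefore isotopic to one that misses the $1$--skeleton of $\Q$ and lies in the $1$--skeleton of some $\Q_k$. So it is enough to find one admissible cubulation.

The sphere $S^3$ has one, namely the double of a cube. For $\mathbb{RP}^2\times S^1$, identify antipodal boundary points of $[0,3]^2$ and take the product with a circle of length $3$; the links are $\Theta_4$ and $\Theta_6$. Every closed orientable $3$--manifold is a cover of $S^3$ branched over a link \cite{Hil,Mon}. Every closed non-orientable one is a cover of $\mathbb{RP}^2\times S^1$ branched over a link, by a theorem of Berstein and Edmonds \cite{BE}.

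We may assume that all local degrees are $1$ or $2$. Indeed, near a circle of local degree $d\geq3$, the covering is a map of disk bundles given on each fiber by $w\mapsto w^d$, followed by an unbranched covering. The monodromy of these bundles can be taken to be the identity or complex conjugation. Replace $w^d$ by $w^d+\eta\chi(|w|)w$, where $\eta>0$ is small and $\chi$ is a real bump function equal to $1$ near $0$. Then put the new branch curves in general position.

Now place the branch link in the $1$--skeleton of a subdivision of the base, as in the first paragraph, and lift the cubes to $M$. A vertex on the branch link has link $\Theta_6$, so its preimages have links $\Theta_6$, $\Theta_{10}$ or $\Theta_{10}'$. All other vertex links lift homeomorphically.

(2) By the prime decomposition and the Poincar\'e conjecture, $M$ is a connected sum of $g$ sphere bundles over the circle; see \cite[Chapter 5]{Hem}. View $S^2$ as the double of $[0,3]^2$. Cubulate each summand as $S^2\times[0,k+2]$, with the ends glued by the identity or by the reflection exchanging the two sheets. Let $s$ be the central square of one sheet. For $j<g$, slit the $j$th summand along $s\times\{2\}$ and the next along $s\times\{1\}$, and glue the slits crosswise. This forms the connected sum, and the corners of the slits have link $\Theta_{10}'$. The height functions, with $[1,2]$ collapsed to a point, define a $1$--Lipschitz map to a wedge of $g$ circles of length $k+1$. This map is an isomorphism on $\pi_1$, which gives the bound on the systole.
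\end{proof}

\subsection{Hyperbolic graphs}\label{ss:graphs}
Let $G$ be a finite graph in a compact $3$--manifold, meeting the boundary exactly in its univalent vertices. The edges at these vertices are its \emph{legs}. Let $X(G)$ be the complement of $G$ and of small open balls about its interior vertices. Each interior vertex contributes a punctured sphere to $\partial X(G)$, its \emph{vertex surface}. We call $G$ \emph{hyperbolic} if $X(G)$ is equipped with a geodesic structure. These are the structures with parabolic meridians studied in \cite{HHMP}.

For a sphere $\Theta$ divided into triangles, let $\Theta^\circ$ be the hyperbolic surface obtained by making the triangles ideal, with adjacent triangles mirror images of each other.

\begin{defn}
A \emph{cap} for $\Theta$ is a connected hyperbolic graph $G$ in a ball $B$, with no loop edges and with all interior vertices trivalent, such that $\partial B\sss G$ is isometric to $\Theta^\circ$.
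\end{defn}

If a hyperbolic graph has a vertex surface isometric to $\Theta^\circ$, we may \emph{insert} a cap for $\Theta$ in place of the ball about that vertex, gluing by an isometry. The result is a hyperbolic graph in the same manifold.

\begin{lemma}\label{lem:caps}
Each of $\Theta_3,\Theta_4,\Theta_6,\Theta_{10},\Theta_{10}'$ has a cap.
\end{lemma}

\begin{proof}
Let $\Wh_j$ be a $j$--cycle in the equatorial disk of $B$, with a radial leg at each vertex. The equatorial disk cuts $X(\Wh_j)$ into two ideal antiprisms over a $j$--gon. For $j=3$, realize these as regular ideal octahedra. For $j=4$, use the two halves into which a plane of symmetry through four vertices cuts the right-angled ideal cuboctahedron. All dihedral angles are right angles, so $\Wh_j$ is hyperbolic. The surface $\partial B\sss\Wh_j$ is the double of a regular ideal $j$--gon. This is $\Theta_j^\circ$, because a regular ideal square is the union of an ideal triangle and its mirror image.

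Next, suppose that $G$ is a cap for $\Theta$, and that $\sigma\subset G$ is a path which is an unknotted proper arc in $B$. The double cover of $B$ branched along $\sigma$ is a ball. The preimage $\widehat G$ of $G$ is connected, and it is hyperbolic because $X(\widehat G)\to X(G)$ is an unbranched covering. Its vertex surfaces are $\Theta_4^\circ$ over the interior vertices of $\sigma$, and $\Theta_3^\circ$ elsewhere. Inserting $\Wh_4$ at the former gives a cap for the double cover of $\Theta$ branched over the ends of $\sigma$.

Apply this to $\Wh_4$, with cycle $abcd$, and to the path $\sigma$ that enters along the leg at $a$, passes through $b$, and leaves along the leg at $c$. This gives a cap for $\Theta_6$. The half of the equatorial disk that is bounded by $\sigma$ and contains $d$ has as its preimage a properly embedded disk. This disk contains a path of $\widehat G$ joining the legs at $a$ and $c$, and a path joining the leg at $a$ to a lift of the leg at $d$. Both paths are therefore unknotted. They remain so when routed through the inserted copies of $\Wh_4$, since paths in $\Wh_4$ are planar. Their ends are opposite and adjacent vertices of $\Theta_6$, respectively. A second application of the previous paragraph gives caps for $\Theta_{10}$ and $\Theta_{10}'$.
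\end{proof}

We fix these five caps. The input for the rest of the construction is an admissible cubulation $\Q$, an embedded cycle $z$ with $|z|$ edges in its $1$--skeleton, and an integer $n\ge1$.

The $1$--skeleton of $\Q$ is a hyperbolic graph. To see this, note that a cube with its edges and small neighborhoods of its vertices removed is an ideal cuboctahedron. Give it the right-angled hyperbolic structure, which has all the symmetries of the cube, and glue the square faces according to $\Q$. Adjacent cuboctahedra are mirror images. Hence symmetric horospherical sections match up, so the metric is complete. Moreover, the triangular faces at a vertex with link $\Theta$ form a totally geodesic copy of $\Theta^\circ$.

Insert a cap in a small ball $\beta_x$ about each vertex $x$ of $\Q$. Since caps are connected, $z$ can be continued through them to an embedded cycle. For each vertex $x$ of $z$, do the following $n$ times: insert $\Wh_3$ at a vertex of the cycle in $\beta_x$, and route the cycle along one side of the new triangle. Each insertion adds one vertex to the cycle.

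We obtain a connected, trivalent, hyperbolic graph $G\subset M$ without loop edges, and an embedded cycle $Z\subset G$. The cycle $Z$ agrees with $z$ outside the balls $\beta_x$, and has at least $n$ vertices in each of these balls that it visits.

\subsection{Two auxiliary tangles}
Placing hyperbolic tangles at the vertices of a graph goes back to Myers \cite{My1}. We need tangles that become trivial when one strand is deleted, a property familiar from Brunnian links and from Kawauchi's almost identical imitations \cite{Kaw}.

A \emph{branching tangle} consists of a ball $B$, disjoint disks $D_0,D_1,D_2\subset\partial B$, and disjoint proper arcs $a_0,a_1,a_2$ with $\partial a_i\subset\inte D_i$. A \emph{through tangle} consists of a ball $B$, one disk $D_1\subset\partial B$, and disjoint proper arcs $a_0,a_1$, with $\partial a_1\subset\inte D_1$ and $\partial a_0\cap D_1=\emptyset$. In either case, let $Y$ be the complement in $B$ of the arcs $a_i$ and the circles $\partial D_i$. Then $\partial Y$ is a union of thrice-punctured spheres.

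\begin{lemma}\label{lem:tangles}
There are a branching tangle and a through tangle with the following properties.
\begin{enumerate}
\item $Y$ has a geodesic structure.
\item The arcs $a_i$ with $i\ge1$ cobound, with arcs in $\inte D_i$, disjoint disks $\Delta_i\subset B$ that otherwise miss $\partial B$. (The arc $a_0$ may cross these disks.)
\item In the branching tangle, close up $a_0$ by an arc in $\inte D_0$ and push this arc slightly into $B$. The resulting circle bounds a disk in $\inte B\sss(a_1\cup a_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The curves $\partial D_i$ and the meridians of the arcs form a pants decomposition of the boundary of the exterior of the arcs. By Theorem~\ref{thm:pared}, property (1) holds whenever this exterior is excellent. For the through tangle, choose $a_1$ as in (2), and obtain $a_0$ by applying Theorem~\ref{thm:myers} to the exterior of $a_1$.

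For the branching tangle, start with a ball $B'$ containing $D_1,D_2,a_1,a_2$ as in (2). Let $O$ be a circle bounding a disk in $\inte B'\sss(a_1\cup a_2)$. Apply Theorem~\ref{thm:myers} to the exterior of $a_1\cup a_2\cup O$. It gives an arc $p$ from $\partial B'\sss(D_1\cup D_2)$ to $O$ such that $a_1\cup a_2\cup O\cup p$ has excellent exterior.

A thin regular neighborhood $\Nb(p)$ is a ball meeting $\partial B'$ in a disk. Let $B$ be the closure of $B'\sss\Nb(p)$, let $D_0=B\cap\Nb(p)$, and let $a_0=O\cap B$. Then $B$ is a ball and $D_0$ is a disk. The exterior of $a_0\cup a_1\cup a_2$ in $B$ is the excellent manifold just found, so (1) holds.

The short arc $O\cap\Nb(p)$ is parallel into $D_0$. Hence the circle $O'$ described in (3) is isotopic to $O$ in $B'\sss(a_1\cup a_2)$, and bounds a disk there. There is a homeomorphism $B'\to B$ that is the identity outside an arbitrarily small neighborhood of $\Nb(p)$. We may take it to fix $O'$, $a_1$, $a_2$, $D_1$ and $D_2$. It carries the disks in $B'$ to the disks required in (2) and (3).
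\end{proof}

We fix one tangle of each kind.

\subsection{The links}\label{ss:links}
Let $W$ be a thin regular neighborhood of the union of the vertices of $G$ and the edges not in $Z$. For each such edge $e$, choose a meridian disk $D_e$ of $W$ crossing $e$, and put $c_e=\partial D_e$. These disks divide $W$ into balls $B_v$, one for each vertex $v$ of $G$. Stretching the vertex balls along the edges until they meet identifies $X(G)$ with
\[
M\sss\Big(\inte W\cup Z\cup\bigcup_e c_e\Big).
\]

If $v\in Z$, put a through tangle in $B_v$. Here $a_0$ replaces $Z\cap B_v$, and $D_1$ is the disk of the third edge at $v$. If $v\notin Z$, let $e(v)$ be the first edge of a shortest edge path from $v$ to $Z$. Put a branching tangle in $B_v$, with $D_0=D_{e(v)}$ and with $D_1,D_2$ the disks of the other two edges. Arrange that the endpoints of the arcs match on each $D_e$.

The two arcs ending on $D_e$ form a circle $A_e$, and the cycle $Z$ has become a knot $K$ homotopic to $z$. Set
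\[
U=\bigcup_{e\not\subset Z}(A_e\cup c_e),\qquad L=K\cup U,\qquad N=M\sss L.
\]
The manifold $N$ is obtained from $X(G)$ and the tangle complements $Y_v\subset B_v$ by gluing along thrice-punctured spheres. So $L$ is hyperbolic, and $N$ is an isometric union of \emph{blocks} of eight types: the cuboctahedron, the five manifolds $X(\cdot)$ of the caps, and the two tangle complements. The number of blocks, and hence $\vol(N)$, is at most a universal constant times $|\Q|+n|z|$.

Let $H$ be a regular neighborhood of $G$ with $W\cup L$ in its interior. It is a handlebody, possibly non-orientable.

\begin{lemma}\label{lem:unlink}
The components of $U$ bound pairwise disjoint disks in $\inte H$.
\end{lemma}

\begin{proof}
It is enough to order the components so that each bounds a disk in $\inte H$ missing the later ones. Indeed, each component can then be shrunk along its disk to a tiny circle by an isotopy fixing the later ones, and the lemma follows by descending induction.

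List the vertices outside $Z$ as $v_1,v_2,\dots$, in order of non-decreasing distance from $Z$. Put $A_{e(v_1)},A_{e(v_2)},\dots$ first, then the other circles $A_e$, and then the circles $c_e$.

Let $e=e(v)$, and let $u$ be its other endpoint. Then $u$ lies on $Z$ or precedes $v$. So the arc $a_0$ of $B_u$ belongs to $K$ or to an earlier component, while $A_e\cap B_u$ is an arc $a_i$ with $i\ge1$. Push this arc across $\Delta_i$ and through $D_e$ into $B_v$. This isotopy misses the later components. It carries $A_e$ to the circle of Lemma~\ref{lem:tangles}(3), since arcs in a disk joining two given interior points are unique up to isotopy. That circle bounds a disk in $\inte B_v$ missing the later components.

None of the components that now remain contains an arc $a_0$. Each remaining $A_e$ therefore bounds the union of two disks $\Delta_i$, one on each side of $D_e$, adjusted to meet $D_e$ in the same arc. Finally, the circles $c_e$ bound the disjoint disks $D_e$.
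\end{proof}

\subsection{The knots and a more precise theorem}\label{ss:knots}
Let $E$ be the complement in $M$ of a thin open tubular neighborhood of $U$. Let $h_q\colon E\to E$ be the homeomorphism that makes $q$ full twists along each disk of Lemma~\ref{lem:unlink}, and set
\[
K_q=K_q(\Q,z,n)=h_q(K).
\]
With a suitable sign convention, $h_q$ extends to a homeomorphism $N_q\to M\sss K_q$, where $N_q$ is the $1/q$ filling of $N$ on all the cusps of $U$.

The twists are supported in disjoint balls in $\inte H$. By linear interpolation in these balls, $h_q\colon E\to M$ is homotopic to the inclusion, by a homotopy that moves points only within $H$. It follows that $K_q$ is homotopic to $z$. It also follows that a loop in $E\sss K$ is essential if and only if its image under $h_q$ is essential.

Give the universal cover $\widetilde M$ the piecewise Euclidean metric lifted from $\Q$. For a path $\sigma$ in $M$, let $\|\sigma\|$ be the distance between the endpoints of a lift of $\sigma$. This is subadditive under concatenation, and $\|\sigma\|\ge\sys(\Q)$ if $\sigma$ is a loop that is not null-homotopic.

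\begin{theorem}\label{thm:precise}
There is a universal constant $C_0$ with the following property. Given $M,\Q,z,n$ and $R\ge1$, for all large $q$ the knot $K_q$ is hyperbolic and
\[
\vol(M\sss K_q)\le C_0(|\Q|+n|z|).
\]
Moreover, for all large $q$:
\begin{enumerate}
\item If $\sys(\Q)>C_0(R+e^{R/2}/n)$, then $\sysg(K_q)>R$.
\item If $z$ is the boundary of a square of $\Q$, then the inclusion $M\sss K_q\to M$ is homotopic to a map $f$ such that $\|f\circ\sigma\|\le C_0$ for every path $\sigma$ of hyperbolic length at most $1$.
\end{enumerate}
\end{theorem}

\section{Hyperbolic knots with large essential systole}\label{sec:systole}

We first deduce the existence statements of the introduction from Theorem~\ref{thm:precise}. We then prove that theorem, and finish with the lower bounds on volume.

\begin{proof}[Proof of existence and the upper bounds in Theorem~\ref{thm:main}]
Suppose that $\alpha$ is nontrivial, and take $\Q$ and $z$ from Proposition~\ref{prop:cub}(1). Put
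\[
k=\lceil 3C_0R/\sys(\Q)\rceil,\qquad n=\lceil e^{R/2}/R\rceil .
\]
Then $C_0(R+e^{R/2}/n)\le2C_0R<\sys(\Q_k)$. Apply Theorem~\ref{thm:precise}(1) to $\Q_k$ and the subdivided cycle. It gives a knot in the class $\alpha$ with $\sysg>R$ and volume at most
\[
C_0(k^3|\Q|+nk|z|)=O(R^3+e^{R/2})=O(e^{R/2}).
\]

Suppose that $\alpha$ is trivial. Let $\Q$ be admissible, let $z$ bound a square, and let $n=1$. By Theorem~\ref{thm:precise}(2), an essential loop of length $\ell$ in $M\sss K_q$ satisfies $\sys(\Q)\le C_0(\ell+1)$. Thus $\syse(K_q)>R$ as soon as $\sys(\Q)>C_0(R+1)$. Subdividing a fixed cubulation achieves this with $O(R^3)$ cubes. If $\pi_1(M)$ is free, Proposition~\ref{prop:cub}(2) achieves it with $O(R)$ cubes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lip}]
Fix an admissible cubulation $\Q$. By uniqueness of PL structures in dimension three, we may assume its metric is biLipschitz to the Riemannian one. Also fix a smooth embedding $M\subset\mathbb R^D$, and a Lipschitz retraction $\rho$ of a tubular neighborhood onto $M$. The implied constants below depend only on these choices.

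Apply Theorem~\ref{thm:precise}(2) to $\Q_k$, with $n=1$. We get a null-homotopic knot $K_q$ of volume $O(k^3)$ and a map $f$. Regard $f$ as a map $\mathbb H^3\to\mathbb R^D$ invariant under $\pi_1(M\sss K_q)$. Then $|f(x)-f(y)|=O(1/k)$ whenever $d(x,y)\le2$.

Let $F(x)$ be the average of $f$ over the unit ball about $x$. Then $F$ is invariant and $|F-f|=O(1/k)$. If $d(x,y)\le1$, the symmetric difference of the unit balls about $x$ and $y$ has volume $O(d(x,y))$. Integrating $f-f(x)$ over the two balls therefore gives $|F(x)-F(y)|=O(d(x,y)/k)$. For large $k$, the map $\rho\circ F$ descends to an $O(1/k)$--Lipschitz map $M\sss K_q\to M$. Composing the straight-line homotopy with $\rho$ shows that it is homotopic to $f$. Now take $k$ comparable to a sufficiently large multiple of $1/\epsilon$.
\end{proof}

\subsection{Lengths in the link complement}
In this subsection $C$ denotes a universal constant, whose value may increase from line to line. In particular, it is independent of $M,\Q,z$ and $n$.

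Each cusp of $N$ meets the surfaces $\partial Y_v$, and these cut its horospherical sections in parallel closed curves. Choose the section on which these curves have length $\ell_0$. Here $\ell_0$ is a universal constant, small enough that the sections cut off disjoint standard neighborhoods of the ends of every block. (When such a curve passes through cuboctahedra, it crosses $2$, $4$ or $8$ of them, so only finitely many truncations of blocks occur.) From now on, the \emph{cusps} of $N$ are the neighborhoods bounded by these sections. Let $N^0$ be the complement of their interiors, and let $N^T$ be the closed $T$--neighborhood of $N^0$.

\begin{lemma}\label{lem:local}
There is a universal $r\in(0,1]$ such that the following hold for paths $\sigma$ in $N$.
\begin{enumerate}
\item If $\sigma$ meets $N^0$ and has length at most $r$, then $\|\sigma\|\le C$.
\item If $\sigma$ lies in a cusp of $U$, then $\|\sigma\|\le C$. The same holds for the cusp of $K$ if $z$ bounds a square.
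\item If $\sigma$ has length $s$, lies in the cusp of $K$, and has its endpoints on the boundary of that cusp, then $\|\sigma\|\le C(1+\sinh(s/2)/n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By construction, each block and each ball $B_v$ lies in a thin neighborhood of a cube, or of the union of a ball $\beta_x$ with the half-edges of $\Q$ at $x$. So these sets lift homeomorphically to $\widetilde M$, and their lifts have diameter at most $C$. We work with the lifted blocks, which tile the preimage of $N$ in $\widetilde M$.

(1) A block meets a bounded number of other blocks. There are eight types of blocks, and only finitely many isometries by which two faces or boundary components can be glued. So the union of the blocks meeting a given block has one of finitely many isometry types. This union is a neighborhood of the given block, whose truncation is compact. It therefore contains the hyperbolic $r$--neighborhood of the truncation, for a universal $r\in(0,1]$. Its diameter in $\widetilde M$ is at most $C$.

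(2) Each component of $U$ lifts to closed curves of diameter at most $C$. So does $K$ if $z$ bounds a square. From any point of a cusp, the vertical ray out the end stays in one block and approaches the corresponding link component. Each lift of the cusp thus lies within distance $C$ of one of these closed curves.

(3) The boundary of the cusp of $K$ is a flat torus or Klein bottle. For each vertex $v$ of $Z$, it meets $Y_v$ in a meridional annulus of a universal width $w>0$. These annuli occur in the cyclic order of $Z$, and they lift to parallel strips in the horosphere covering the boundary.

The endpoints of a lift of $\sigma$ are at distance at most $2\sinh(s/2)$ in this horosphere. So at most $2\sinh(s/2)/w$ of the strips separate them. A point between consecutive strips lies in a block adjacent to the corresponding edge of $Z$. Hence, in $\widetilde M$, the endpoints of a lift of $\sigma$ are within distance $C$ of the endpoints of a lifted edge path in $Z$, without backtracking, that has at most $j=2+2\sinh(s/2)/w$ vertices. Between consecutive edges of $z$, the cycle $Z$ passes through at least $n$ vertices. This edge path therefore runs over at most $1+j/n$ edges of $\Q$.
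\end{proof}

\begin{proposition}\label{prop:loops}
If a loop $\gamma$ in $N$ is based in $N^0$ and has length $\ell$, then
\[
\|\gamma\|\le C\big(1+\ell+e^{\ell/2}/n\big).
\]
\end{proposition}

\begin{proof}
Starting at the basepoint, follow $\gamma$ for length $r$. If we are then outside $N^0$, continue until $\gamma$ returns to $N^0$. Repeating this divides $\gamma$ into at most $1+\ell/r$ paths. Each consists of a path as in Lemma~\ref{lem:local}(1), followed by at most one complete excursion into a cusp. The lengths $s_i$ of the excursions satisfy $\sum\sinh(s_i/2)\le\sinh(\ell/2)\le e^{\ell/2}$. Now add up the bounds of Lemma~\ref{lem:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
Let $T=2R+1$, and choose the tubular neighborhood of $U$ in \S\ref{ss:knots} to miss $N^T$. By Theorem~\ref{thm:dehn}, for large $q$ the manifold $N_q\cong M\sss K_q$ is hyperbolic, has volume at most $\vol(N)$, and has a metric that is $(1+1/R)$--biLipschitz on $N^T$ to that of $N$. The volume bound follows from \S\ref{ss:links}. Note that a path of length at most $R$ in $N_q$ that meets $N^0$ stays in $N^T$, and has length at most $R+1$ in $N$.

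(1) Suppose $\gamma$ is an essential closed geodesic in $N_q$ of length at most $R$. The components of $N_q\sss N^0$ are a collar of the end and some solid tori. The collar contains no closed geodesic. Loops in the solid tori are homotopic into the cusps of $U$, so they are not essential. Hence $\gamma$ meets $N^0$, and it is an essential loop of length at most $R+1$ in $N$. Proposition~\ref{prop:loops} gives
\[
\sys(\Q)\le C\big(R+2+e^{(R+1)/2}/n\big).
\]
This contradicts the hypothesis if $C_0\ge3C$. Since the length spectrum of $N_q$ is discrete, $\sysg(K_q)>R$.

(2) Each component $U_j$ of $U$ lies in an open ball $O_j\subset H$ whose lifts have diameter at most $C$. For $c_e$, take a thin neighborhood of $D_e$. For $A_e$, where $e$ joins $u$ to $v$, take $\inte B_u\cup\inte D_e\cup\inte B_v$. We may assume that $O_j$ contains the closed tubular neighborhood of $U_j$.

Define $f\colon N_q\to M$ to be the inclusion on $E\sss K$, and extend it over the $j$th filling solid torus by any map into $O_j$. On $E\sss K$ we have a homotopy from $f$ to $h_q$ that keeps $\partial E$ in $H$. Both maps send the filling solid tori into $H$, and $\pi_2(H)=\pi_3(H)=0$. So the homotopy extends over the solid tori. Under the identification $N_q\cong M\sss K_q$, this says that $f$ is homotopic to the inclusion.

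Let $\sigma$ be a path of length at most $1$ in $N_q$. If it misses $N^0$, then $\|f\circ\sigma\|\le C$ by Lemma~\ref{lem:local}(2) and the choice of the $O_j$. Otherwise it lies in $N^T$ and has length at most $2$ in $N$. It then divides into at most $1+2/r$ paths, to each of which Lemma~\ref{lem:local}(1) or (2) applies.
\end{proof}

\subsection{Lower bounds on volume}
The next two propositions complete the proof of Theorem~\ref{thm:main}. The first uses the method of Adams and Reid \cite{AR}, who obtain a short geodesic as a product of two parabolics. Here the product must also be essential.

\begin{proposition}\label{prop:exp}
Let $K\subset M$ be a hyperbolic knot that is not null-homotopic, and let $A$ be the area of the boundary of its maximal cusp. Then
\[
e^{\sysg(K)/2}\le70A\le140\vol(M\sss K).
\]
\end{proposition}

\begin{proof}
The cusp has volume $A/2$, which gives the second inequality. For the first, work in the upper half-space. We may assume that the cusp lifts to the horoball above height $1$, and to a horoball based at $0$ that touches it at $o=(0,1)$. The stabilizer $P$ of $\infty$ acts freely on $\mathbb C$ by Euclidean isometries, with quotient of area $A$. The horoballs have disjoint interiors, so $|x(0)|\ge1$ for all nontrivial $x\in P$.

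The translations in $P$ form a lattice of index at most two. A reduced basis $u,v$ of this lattice satisfies
\[
1\le|u|\le|v|,\qquad |u||v|\le4A/\sqrt3 .
\]
The diameter of $\mathbb C/P$ is at most $|v|$, so $P$ is generated by elements moving $0$ at most $2|v|$. Since $K$ is not null-homotopic, one such element $x$ is essential.

Let $y$ be a conjugate in $\pi_1(M\sss K)$ of the translation by $5u$, chosen to fix $0$. Then $y(\zeta)=\zeta/(c\zeta+1)$ with $|c|=5|u|\geq5$. Hence $y$ maps $\{|\zeta|\ge1/2\}$ into $\{|\zeta|\le1/3\}$. For $j=1,2$, the element $x^j$ maps the disk $\{|\zeta|\le1/2\}$ into $\{|\zeta|\ge1/2\}$. So $yx^j$ maps this closed disk into its interior, and is therefore represented by a closed geodesic. Its length is at most
\begin{align*}
d(o,yo)+d(o,x^jo)&\le2\log(1+5|u|)+2\log(1+4|v|)\\
&\le2\log(30|u||v|)\le2\log(70A).
\end{align*}
As $x$ is essential, at least one of $yx$ and $yx^2$ is essential.
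\end{proof}

\begin{proposition}\label{prop:poly}
Suppose $\pi_1(M)\neq1$. There is $c>0$ such that every hyperbolic link $L\subset M$ satisfies $\vol(M\sss L)\ge c\,\syse(L)^3$ if $\pi_1(M)$ is not free, and $\vol(M\sss L)\ge c\,\syse(L)$ if $\pi_1(M)$ is free.
\end{proposition}

\begin{proof}
We may assume $\syse(L)>0$, so that the components of $L$ are null-homotopic.

Suppose $\pi_1(M)$ is not free. Fix disjoint cusp neighborhoods, and extend the flat metric on the boundary of each to some metric on the solid torus it bounds in $M$. Cut off the cusps at depth $t$, and glue in these solid tori scaled by $e^{-t}$. The resulting metric on $M$ has volume tending to $\vol(M\sss L)$ as $t\to\infty$.

A loop that is not null-homotopic in $M$ and misses the solid tori has length at least $\syse(L)$. If such a loop meets a solid torus, it must also leave the surrounding cusp neighborhood, so it has length at least $2t$. Smooth the metric by an arbitrarily small biLipschitz change, apply Theorem~\ref{thm:gromov}, and let $t\to\infty$.

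Suppose $\pi_1(M)$ is free. Passing to a double cover, we may assume that $M$ is orientable. Fix $\eta>0$ smaller than the Margulis constant. The $\eta$--thick part of $M\sss L$ is connected and carries the fundamental group. A maximal $\eta$--separated subset of it has $m\le C\vol(M\sss L)$ points, with $C$ universal. Join these points by all geodesic segments of length at most $3\eta$. This gives a connected graph that carries $\pi_1(M\sss L)$. Its fundamental group is generated by loops with at most $2m$ edges, and one of these loops is essential. Thus $\syse(L)\le6\eta m$.
\end{proof}

\section{Filling knots}\label{sec:filling}

To apply Theorem~\ref{thm:KW} we need an action in which every essential element has large displacement. The action on $\mathbb H^3$ fails when there are essential parabolics. Leininger and Wu \cite[\S5]{LW2} deal with this for their knots by a negatively curved orbifold filling along the meridian, based on the Gromov--Thurston construction \cite{BlH}. We show that for any hyperbolic knot, such a filling shortens essential loops by at most a universal factor.

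\subsection{Constructing an action}
Let $K\subset M$ be a hyperbolic knot with meridian $\mu$. On the maximal cusp, $\mu$ has length at least $1$. So there is an embedded cusp neighborhood $\Omega$ on whose boundary $\mu$ has length $1/2$. Let $\omega(K)=2\operatorname{area}(\partial\Omega)$. This is the width of the annulus obtained by cutting $\partial\Omega$ along a geodesic meridian.

\begin{proposition}\label{prop:action}
There is a universal constant $\Lambda$ such that, for every hyperbolic knot $K\subset M$, the group $\pi_1(M\sss K)$ acts isometrically on a complete, simply connected manifold of curvature at most $-1/2$, with every essential element moving every point at least $S/\Lambda$. Here
\[
S=\min\{\sysg(K),\,2\sinh^{-1}(\omega(K)/2)\}.
\]
\end{proposition}

\begin{proof}
Write $\omega=\omega(K)$, and let $P$ be the cusp group. First observe that every essential loop in $(M\sss K)\sss\inte\Omega$ has length at least $S$. This is clear if the loop is homotopic to a closed geodesic. Otherwise it is conjugate to an element of $P\sss\langle\mu\rangle$. Such an element moves each point of the horosphere over $\partial\Omega$ a Euclidean distance at least $\omega$. It therefore moves each point outside the horoball at least $2\sinh^{-1}(\omega/2)$.

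Choose a large integer $p$, and define $r_0$ by $\pi e^{r_0}=p/2$. Let $\chi\colon\mathbb R\to[0,1]$ be a fixed smooth function equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. On the solid cylinder $0\le r\le r_0$, use the metric $dr^2+a(r)^2d\theta^2+b(r)^2dt^2$, where
\[
a(r)=\tfrac12\big(e^r-\chi(r-r_0)e^{-r}\big),\qquad b(r)=\tfrac12\big(e^r+\chi(r-r_0)e^{-r}\big).
\]
This is a hyperbolic tube for $r\le r_0-2$, and a cusp metric for $r\ge r_0-1$. Its sectional curvatures are convex combinations of $-a''/a$, $-b''/b$ and $-a'b'/(ab)$; see \cite{BlH}. These equal $-1+O(e^{-2r_0})$. Fix $p$ so large that the curvatures are at most $-1/2$ and $b\ge1$, and put $\Lambda=b(r_0)+3$.

The boundary cylinder has circumference $p/2$, so it is isometric to the quotient of the horosphere by $\langle\mu^p\rangle$. The group $P/\langle\mu^p\rangle$ acts on it by maps $(\theta,t)\mapsto(\pm\theta+\theta_0,t+t_0)$, and these extend to isometries of the solid cylinder. Let $V$ be the quotient orbifold. Replacing $\Omega$ by $V$ gives a closed orbifold of curvature at most $-1/2$, with underlying space $M$. By \cite[Chapter III.$\mathcal G$, \S2]{BH}, its universal cover $X$ is a complete, simply connected manifold. The group $\pi_1(M\sss K)$ acts on $X$ through the orbifold fundamental group.

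If $g$ is essential, a path from $x\in X$ to $gx$ projects to a loop $\gamma$ that is not null-homotopic in $M$. We must show that $\gamma$ has length at least $S/\Lambda$. If $\gamma\subset V$, then $t$ changes by at least $\omega/b(r_0)$ along a lift. Since $b\ge1$ and $\omega\ge S$, this case is done.

Otherwise, perturb $\gamma$ to be transverse to $\partial V$, and consider an arc of $\gamma\cap V$ of length $s$. If $s\le1$, the arc stays in $r\ge r_0-1/2$, and its radial projection to $\partial V$ has length at most $3s$. If $s>1$, replace it by a path in $\partial V$ that makes the same change in $t$ and then follows a meridian to the endpoint. This path has length at most $b(r_0)s+1/2$. In both cases the new path has length at most $\Lambda s$, and it is homotopic rel endpoints to the old one in the underlying space of $V$. After all these replacements we have an essential loop outside $\inte\Omega$, which has length at least $S$.
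\end{proof}

\subsection{Proof of the filling criterion}

\begin{proof}[Proof of Theorem~\ref{thm:fill}]
Let $\delta>0$ be a hyperbolicity constant for all complete, simply connected manifolds of curvature at most $-1/2$. Put $D=\delta\max_{k\le m}c(k)$, with $c(k)$ as in Theorem~\ref{thm:KW}. We claim that if $R_0$ is large and $\sysg(K)>R_0$, then $\pi_1(M\sss K)$ acts on such a manifold with every essential element moving every point at least $D$.

If $K$ is null-homotopic, the action on $\mathbb H^3$ works once $R_0\ge D$. Suppose it is not. Let $A$ be the area of the boundary of the maximal cusp, and let $\ell$ be the length of the meridian on it. By Proposition~\ref{prop:exp},
\[
2\vol(M\sss K)\geq A\ge e^{R_0/2}/70 .
\]
Let $\widehat M$ be $M$ if $M$ is orientable, and its orientation cover otherwise. If $\ell>7$, Theorem~\ref{thm:FKP} shows that $\widehat M$ is hyperbolic, with volume at least $(1-(2\pi/7)^2)^{3/2}e^{R_0/2}/140$. This is impossible when $R_0$ is large in terms of $M$. Hence $\ell\le7$, and
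\[
\omega(K)=\frac{A}{2\ell^2}\ge\frac{e^{R_0/2}}{70\cdot98}.
\]
For large $R_0$, Proposition~\ref{prop:action} now gives the claim.

We conclude as in \cite{LW1}. Suppose that $k\le m$ and that $g_1,\dots,g_k\in\pi_1(M\sss K)$ are not a basis of a free subgroup. By Theorem~\ref{thm:KW}, the subgroup they generate has generators $g_1',\dots,g_k'$ with $g_1'$ moving some point less than $D$. Then $g_1'$ is trivial in $\pi_1(M)$, so the image of the subgroup in $\pi_1(M)$ has rank less than $k$. Thus $K$ is full rank--$m$ filling.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fill}]
If $\pi_1(M)$ is trivial, every knot is filling, and Theorem~\ref{thm:precise} provides a hyperbolic one. Otherwise take $R_0$ from Theorem~\ref{thm:fill} with $m=\rank\pi_1(M)$, and apply Theorem~\ref{thm:main} with $R=\max\{R_0,1\}$.
\end{proof}

\end{document}
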